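\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\la}{\lessapprox}

\begin{document}

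\title[Tridimensional character sums in very short ranges]
{Tridimensional character sums with polynomial arguments in very short ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L40, 11N37}

\begin{abstract}
For a non-trivial character $\chi$ modulo a prime $p$ and $f\in\Z[X]$ of degree $k$, we bound
\[
\sum_{a\sim A}\sum_{b\sim B}\sum_{c\sim C}\alpha(a,b)\beta(c)\chi(f(a)+bc)
\]
for arbitrary bounded weights. When $A,B,C$ have a common size $N$, Fouvry, Shparlinski and Xi need $N>p^{1/6+\varepsilon}$ and $k\le3$, or $N>p^{1/8+\varepsilon}$ and $k\le 5$ if $\beta\equiv1$. We obtain
\begin{itemize}
\item cancellation for $k=2,3$ as soon as $\log N/\log\log p\to\infty$, and likewise for every $k$ if $A$ is suitably smaller than $B$ and $C$;
\item a power saving for $k=2$ and $N>p^{\varepsilon}$;
\item a power saving above the exponents $1/6$ and $1/8$ for every $k$.
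\end{itemize}
The first two results use the recent zero-free half-plane for Dirichlet $L$-functions. As an application we count $2\times 2$ matrices over $\F_p$ with irreducible characteristic polynomial and entries in arbitrary dense subsets of $[1,p^\varepsilon]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Set-up}
Throughout, $p$ is an odd prime, $\chi$ is a non-trivial character modulo $p$, and $f\in\Z[X]$ is a fixed polynomial of degree $k\ge2$. Writing $z\sim Z$ for $Z\le z<2Z$, we put
\[
\cC=\sum_{a\sim A}\sum_{b\sim B}\sum_{c\sim C}\alpha(a,b)\beta(c)\chi(f(a)+bc),
\qquad |\alpha(a,b)|,\ |\beta(c)|\le1 .
\]
Fouvry, Shparlinski and Xi~\cite{FSX26} introduced this sum after treating linear $f$ in~\cite{FSX25}. For $A,B,C=p^{\eta+o(1)}$ their version of the Burgess method saves a power of $p$ when
\begin{equation}\label{eq:old}
\frac16<\eta<\frac1{2(k-1)},\qquad\text{or when}\qquad \beta\equiv1\ \text{ and }\ \frac18<\eta<\frac1{2(k-2)}.
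\end{equation}
Thus general weights are allowed for $k=2,3$. One expects cancellation for every $\eta>0$, and we prove this for both of these degrees.

One of our inputs is the theorem, from the recent preprint~\cite{Op26}, that Dirichlet $L$-functions do not vanish in $\Re s>7/8$. It bounds unweighted sums of $\chi$ over very short initial intervals. Our task is to pass from such sums to $\cC$. For $k=3$ there is no room to spare, since the sum has only $N^3$ terms, of size $N^3$, when $A=B=C=N$.

\begin{theorem}\label{thm:main}
Let $A\ge1$ and $2\le B,C\le p$. Put $N=\sqrt{BC}$ and
\[
E=\Bigl(\frac BC+\frac CB+\frac{BC}{A^k}+\frac{A^{k-1}}{BC}\Bigr)\exp\bigl(\sqrt{\log N}\bigr)\log p .
\]
Then
\[
\cC\ll ABC\Bigl(\frac{\log E}{\log N}\Bigr)^{1/108},
\]
where the implied constant depends only on $f$.
\end{theorem}

The following consequence is immediate.

\begin{corollary}\label{cor:main}
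Suppose that $\log N/\log\log p\to\infty$, that $B,C=N^{1+o(1)}$ do not exceed $p$, and that $A=N^{\theta+o(1)}$ with $2/k\le\theta\le2/(k-1)$. Then $\cC=o(ABC)$. In particular this holds for $k=2,3$ and $A,B,C=p^{\eta+o(1)}$, with any fixed $0<\eta<1$.
\end{corollary}

\begin{remark}
Granville and Soundararajan~\cite{GS01} showed that the condition $\log N/\log\log p\to\infty$ cannot be relaxed for the unweighted sum $\sum_{n\le N}\chi(n)$.
\end{remark}

For quadratic polynomials we save a power.

\begin{theorem}\label{thm:quad}
There is an absolute constant $\kappa>0$ such that, for $k=2$, $1\le A,B,C\le N\le p$ and any $\varepsilon>0$,
\[
\cC\ll_{f,\varepsilon} N^{3-\kappa}p^{\varepsilon}.
\]
\end{theorem}

\begin{remark}\label{rem:burgess}
With the Burgess bound in place of~\cite{Op26}, the proof gives $\cC\ll N^3p^{-\delta}$ for $N>p^{1/8+\varepsilon}$ and some $\delta=\delta(\varepsilon)>0$. So for $k=2$ the exponent $1/6$ in~\eqref{eq:old} drops to $1/8$ with classical tools alone.
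\end{remark}

Our third result, also independent of~\cite{Op26}, removes the upper limits in~\eqref{eq:old} and with them the restriction on the degree.

\begin{theorem}\label{thm:all}
Let $k\ge2$ be arbitrary and $A,B,C=p^{\eta+o(1)}$ with a fixed $\eta<1$. Suppose that $\eta>1/6$, or that $\eta>1/8$ and $\beta\equiv1$. Then $|\cC|\le ABCp^{-\delta}$ for large $p$, where $\delta>0$ depends only on $\eta$.
\end{theorem}

We do not go below these two exponents for $k\ge4$ and equal ranges, and for $k=3$ our saving below them is not a power; see Section~\ref{sec:comments}.

\subsection{Elliptic matrices}
A $2\times2$ matrix over $\F_p$ is \emph{elliptic} when its characteristic polynomial is irreducible. Asymptotically half of the matrices with entries in $[1,N]$ are elliptic. This is due to Ganguly and Rajan~\cite{GR23} for $N>p^{1/4+\varepsilon}$, and is proved in~\cite{FSX26} for $N>p^{1/8+\varepsilon}$. We reach $N>p^\varepsilon$, and the entries may be restricted at will.

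\begin{theorem}\label{thm:ell}
Let $N<p$ and let $\cS_1,\dots,\cS_4$ be sets of integers in $[1,N]$. The number of elliptic matrices whose four entries lie in these four sets is
\[
\tfrac12\,\#\cS_1\,\#\cS_2\,\#\cS_3\,\#\cS_4+O_\varepsilon(N^{4-\kappa}p^\varepsilon).
\]
\end{theorem}

\subsection{Methods and their sources}
For Theorem~\ref{thm:main} we extract two prime factors of very different sizes from $f(a)+bc$. This rests on the idea of Daboussi and K\'atai~\cite{Ka86} (see also~\cite{BSZ13}) and on Ramar\'e's identity, as used by Matom\"aki and Radziwi\l\l~\cite{MR16}. The larger prime and Kloosterman fractions settle the case where $\beta$ is the indicator of a progression; compare Green~\cite{Gr18} and Fouvry and Radziwi\l\l~\cite{FR22}. The smaller prime reduces general $\beta$ to this case, provided that a factor of $b$ can be moved to $c$. We create such factors from the sparseness of Erd\H os's multiplication table, with weights of the kind used in~\cite{HT88}.

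For Theorem~\ref{thm:quad} we use the invariance of the discriminant under Hecke correspondences. In both proofs we replace a weight by a dual function, a device familiar from Peluse and Prendiville~\cite{PP24}. Theorem~\ref{thm:all} follows the scheme of~\cite{FSX26}, with counting arguments of Shao~\cite{Sh15} and of Banks and Shparlinski~\cite{BS20}.

\section{Preliminaries}

\subsection{Notation}
The letters $q,\ell$ denote primes, $\e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\Z$. The divisor functions are $\tau$ and $\tau_3$. A progression is a finite arithmetic progression of integers. The letter $K$ denotes a large constant, not always the same. All constants may depend on $f$.

\subsection{The zero-free half-plane}
By~\cite{Op26}, no Dirichlet $L$-function has a zero with $\Re s>7/8$. Hence, for a non-principal character $\psi$ modulo $m$, real $t$ and $x\ge2$,
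\begin{equation}\label{eq:qrh}
\sum_{q\le x}\psi(q)q^{it}\ll x^{7/8}\log^3\bigl(mx(|t|+2)\bigr),
\qquad
\sum_{n\le x}\psi(n)\ll_\varepsilon x^{7/8+\varepsilon}m^\varepsilon .
\end{equation}
These follow from Perron's formula just as their analogues under the Riemann hypothesis do, on moving to the lines $\Re s=7/8+1/\log x$ and $\Re s=7/8+\varepsilon$.

\subsection{Exponential sums}
We use Weyl's inequality in several variables, in the form of~\cite[Proposition~2.2]{GT14}.

\begin{lemma}\label{lm:weyl}
Given $n$ and $k$, there is $K$ with the following property. Let $0<\delta<1/2$, let $J_1,\dots,J_n\ge\delta^{-K}$, and let $P$ be a real polynomial of degree at most $k$. Suppose that the average of $\e(P(j_1,\dots,j_n))$ over the integers $|j_i|\le J_i$ has modulus at least $\delta$. Then there is a positive integer $d\le\delta^{-K}$ such that $\|d\theta\|\le\delta^{-K}J_1^{-i_1}\cdots J_n^{-i_n}$ whenever $\theta$ is the coefficient in $P$ of a monomial $j_1^{i_1}\cdots j_n^{i_n}$ of degree $k$.
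\end{lemma}

Duke, Friedlander and Iwaniec~\cite{DFI97} proved that, for integers $h\neq0$,
\begin{equation}\label{eq:dfi}
\sum_{\substack{m\sim M_1,\ n\sim M_2\\(m,n)=1}}x_my_n\,\e\Bigl(\frac{h\overline m}{n}\Bigr)
\ll_\varepsilon\|x\|_2\|y\|_2(|h|+M_1M_2)^{3/8}(M_1+M_2)^{11/48+\varepsilon}.
\end{equation}
If $|x_m|,|y_n|\le1$ and $|\theta-u/v|\le v^{-2}$ with $(u,v)=1$, then by~\cite[Lemma~13.8]{IK04}
\begin{equation}\label{eq:vin}
\sum_{m\le M_1,\ n\le M_2}x_my_n\,\e(\theta mn)\ll M_1M_2\Bigl(\frac1{M_1}+\frac1{M_2}+\frac1v+\frac v{M_1M_2}\Bigr)^{1/2}\log 2v .
\end{equation}

\subsection{Multiplicative functions}
If $\phi$ is completely multiplicative with $0\le\phi(\ell)\le2$ and $\phi(2)\le1$, then by~\cite[Theorem~01]{HT88}
\begin{equation}\label{eq:mean}
\sum_{n\le x}\phi(n)\ll x\exp\Bigl(\sum_{\ell\le x}\frac{\phi(\ell)-1}{\ell}\Bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

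\subsection{Parameters and two prime factors}
Put $T=ABC$ and $\lambda=(\log N/\log E)^{1/108}$. We must show that $\cC\ll T/\lambda$, so we may take $\lambda$ to be large. In this section $U\la V$ means $|U|\le E^{O(1)}V$, and no implied constant depends on $\lambda$. Powers of $\log N$ and $\log p$ are $\la1$. A non-zero integer $|h|\le N^{O(1)}$ has $O(\log N)$ prime factors, so
\begin{equation}\label{eq:div}
\sum_{d\mid h}d^{-1/2}\le\exp\bigl(O(\sqrt{\log N})\bigr)\la1 .
\end{equation}
With $j_0=\lceil100\log\lambda\rceil$, define
\[
Q_1=E^\lambda,\ \ Q_2=Q_1^\lambda,\ \ R_1=Q_2^\lambda,\ \ y=R_1^{\exp(j_0)},\ \ R_2=y^\lambda,\ \ Q_3=R_2^\lambda,\ \ Q_4=Q_3^\lambda .
\]
Then $Q_4\le N^{1/\lambda}$. Also put $X=A^k$, $X_1=KEX$ and $W=1+N^2/A^{k-1}$, so that
\[
W\la T/X\la A,\qquad |f(a)|+8N^2\le X_1\quad(a\sim A).
\]
Let $\cW(n)=0$ for $|n|>X_1$, and otherwise
\[
\cW(n)=W+\sum_{\substack{a\sim A\\0<n-f(a)\le8N^2}}\tau_3(n-f(a)).
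\]
This sum has $O(W)$ terms, whence
\begin{equation}\label{eq:W}
\sum_n\cW(n)^2\bigl(1+\#\{q\le Q_4:q\mid n\}\bigr)\la T^2/X .
\end{equation}
The term $n=0$ is harmless here because $\cW(0)\le WN^{o(1)}$.

Let $\cQ_1$ and $\cQ_2$ be the sets of primes in $[Q_1,Q_2)$ and $[Q_3,Q_4)$. Put $G(n)=\chi(n)$ if $n$ has a prime factor in each set, and $G(n)=0$ otherwise. For fixed $a,b$, an upper bound sieve shows that $f(a)+bc$ has no prime factor in $\cQ_i$ for
\[
\ll C\prod_{q\in\cQ_i,\ q\nmid b}(1-1/q)\ll C/\lambda
\]
values of $c$. \emph{We may therefore replace $\chi$ by $G$ in $\cC$.}

Let $\cQ$ be either set and let $Q\in\{Q_1,Q_3\}$ be its lower end. Put $g(m)=\chi(m)/(1+\#\{q\in\cQ:q\mid m\})$ if $m$ has a prime factor in the other set, and $g(m)=0$ otherwise. Then
\begin{equation}\label{eq:ram}
G(n)=\sum_{q\in\cQ,\ qm=n}\chi(q)g(m)
\end{equation}
unless $n\ne0$ and $q^2\mid n$ for some $q\in\cQ$. Both sides are bounded by $1$, and there are $O(X_1/Q)$ exceptions with $|n|\le X_1$.

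Call a pair of primes $q_1\ne q_2$ \emph{close} if $1/2\le q_1/q_2\le2$.

\begin{lemma}\label{lm:katai}
Let $w$ and $w_q$, $q\in\cQ$, be functions on $\Z$ bounded in modulus by $\Lambda\cW$. Then
\[
\sum_nG(n)w(n)\la\frac{\Lambda T}{Q^{1/2}}+\sum_{q\in\cQ}\sum_m|(w-w_q)(qm)|
+\max_{q_1,q_2}\Bigl|Xq_1\sum_mw_{q_1}(q_1m)\overline{w_{q_2}(q_2m)}\Bigr|^{1/2},
\]
where the maximum is over close pairs in $\cQ$.
\end{lemma}

\begin{proof}
Insert~\eqref{eq:ram}. By Cauchy--Schwarz and~\eqref{eq:W}, the exceptions contribute $\la\Lambda TQ^{-1/2}$. Replace $w(qm)$ by $w_q(qm)$ and restrict to a dyadic range $q\sim Q'$. The square of the resulting sum is
\[
\ll\frac{X_1}{Q'}\sum_m\Bigl|\sum_{q\in\cQ,\ q\sim Q'}\chi(q)w_q(qm)\Bigr|^2 .
\]
Expand this, and use~\eqref{eq:W} on the diagonal.
\end{proof}

\subsection{Lattice points in a strip}
For a close pair $q_1,q_2\le Q_4$ write
\[
h=h(a_1,a_2)=q_1f(a_2)-q_2f(a_1).
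\]
If $0\le q_im-f(a_i)\le8N^2$ for $i=1,2$ and some real $m$, then $|h|\le16q_1N^2$.

\begin{lemma}\label{lm:strip}
There is a set $\cA\subset\Z^2$ with $\#\cA\ll AW$ such that:
\begin{enumerate}
\item $\cA$ contains all pairs $a_1,a_2\sim A$ with $|h|\le16q_1N^2$;
\item $h$ vanishes at $O(AWN^{-1/k^2})$ points of $\cA$;
\item for $N^{-1/K}\le\delta<1/2$, the set of $\theta\in[0,1]$ with $|\sum_{\cA}\e(\theta h)|\ge\delta\#\cA$ has measure at most $(q_1/\delta)^{O(1)}N^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=(q_2/q_1)^{1/k}$ and $F=q_1a_2^k-q_2a_1^k$. The pairs in (1) satisfy $F\ll q_1A^{k-1}W$, so they lie in the parallelogram
\[
\mathcal K=\{(a_1,a_2)\in\mathbb R^2:|a_1|\le2A,\ |a_2-\omega a_1|\le KW\}.
\]
Its successive minima $\mu_1\le\mu_2$ satisfy $\mu_1\mu_2\asymp1/(AW)$ and are attained at a basis $\bu_1,\bu_2$ of $\Z^2$. By Cramer's rule, each point of $\mathcal K$ is $j_1\bu_1+j_2\bu_2$ with $|j_i|\le J_i$, where $J_1=4KAW\mu_2$ and $J_2=4KAW\mu_1$. Let $\cA$ consist of the points $j_1\bu_1+j_2\bu_2$ with integers $|j_i|\le J_i$.

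As $\omega$ is irrational, $1\le|F(\bu_1)|\la q_1A^{k-1}W\mu_1^k$. Hence $A/q_1\la J_2^k$, and so $J_1\ge J_2\ge N^{1/k^2}$. Thus $\#\cA\ll J_1J_2\ll AW$. For fixed $j_2$, the polynomial $h$ has degree exactly $k$ in $j_1$, which gives (2).

Let $\theta$ be as in (3) and let $f_k$ be the leading coefficient of $f$. Lemma~\ref{lm:weyl}, applied in the variables $j_1,j_2$, gives $d\le\delta^{-O(1)}$ and a form $F_0$ of degree $k$ with integer coefficients such that
\[
|d\theta f_kF-F_0|\le\delta^{-O(1)}\quad\text{on }\mathcal K .
\]
Since $\bu_1,\bu_2$ is a basis, $F_0$ also has integer coefficients in $a_1,a_2$. These are $\ll q_1\delta^{-O(1)}$, because $\mathcal K\supset[-1/3,1/3]^2$. So there are $(q_1/\delta)^{O(1)}$ choices of $(d,F_0)$. At the point $(A,\omega A+W)$ we have $F\gg N^2$. Each choice therefore confines $\theta$ to an interval of length $\delta^{-O(1)}N^{-2}$.
\end{proof}

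\subsection{Sums over progressions}

\begin{lemma}\label{lm:slow}
Let $\phi$ be supported in $[-X_1,X_1]$, with $|\phi|\le1$ and $|\phi'|\le1/N$. For $v<Q_3$ and any $r$,
\[
\sum_{n\equiv r\ (\mathrm{mod}\ v)}G(n)\phi(n)\la vXQ_3^{-1/8}.
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:ram} with $\cQ=\cQ_2$. We treat $n>0$; negative $n$ are handled in the same way. Restrict to $q\sim Q'$ and $m\le X_1/Q'$, and fix the class of $q$ modulo $v$, which fixes that of $m$. Let $G_1$ be the resulting convolution. With $T_0=X_1N^{-1/2}$ and $D(x)=\sum_{x<n\le x\exp(1/T_0)}G_1(n)$, we have
\[
\sum_nG_1(n)\phi(n)=T_0\int_1^{2X_1}\phi(x)D(x)\frac{dx}x+O(X_1N^{-1/2}).
\]
By Plancherel's theorem,
\[
T_0^2\int|D(x)|^2\frac{dx}x\ll\int\Bigl|\sum_nG_1(n)n^{it}\Bigr|^2\min\Bigl(1,\frac{T_0^2}{t^2}\Bigr)dt .
\]
The Dirichlet polynomial is a sum over $q$ times a sum over $m$. Since $v<p$, the product of $\chi$ with any character modulo $v$ is non-principal, so~\eqref{eq:qrh} applies to the first factor. To the second we apply the mean value theorem~\cite[Theorem~9.1]{IK04} on dyadic ranges of $t$. As $T_0\le X_1/Q'$, the integral is $\la Q'^{7/4}(X/Q')^2$. Cauchy--Schwarz finishes the proof.
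\end{proof}

\begin{proposition}\label{pr:I}
For $|\alpha|\le1$ and any progression $\cP\subset[C,2C)$,
\[
\sum_{a\sim A}\ \sum_{B/2\le b<4B}\alpha(a,b)\sum_{c\in\cP}G(f(a)+bc)\la TQ_3^{-1/400}.
\]
\end{proposition}

\begin{proof}
Put $Y=Q_3^{1/100}$. Let $\cP$ consist of the $c\equiv c_0\pmod d$ in an interval. Up to an error $O(T/Y)$, we may assume that $d\le Y$ and replace the interval by a smooth weight $0\le V\le1$ supported in $[C,2C]$, with $V^{(j)}\ll_j(Y/C)^j$. Write $r_{a,b}=f(a)+bc_0$ and let $\mathfrak c_v$ be the Ramanujan sum. Our sum becomes $\sum_nG(n)w(n)$, where
\[
w(n)=\sum_{a,b}\alpha(a,b)V\Bigl(\frac{n-f(a)}b\Bigr)\cdot\frac1{bd}\sum_{v\mid bd}\mathfrak c_v(n-r_{a,b}),
\]
the last factor being the indicator of $n\equiv r_{a,b}\pmod{bd}$. Split $w=w^\sharp+w^\flat$ according as $v\le Y$ or $v>Y$.

\underline{Step 1: small $v$.} For fixed $v$ and a fixed class of $n$ modulo $v$, the corresponding part of $w^\sharp$ is $O(YW)$ times a function as in Lemma~\ref{lm:slow}. Hence $\sum Gw^\sharp\la Y^4TQ_3^{-1/8}$, which is acceptable.

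\underline{Step 2: reduction to a correlation.} Define $w_q$ as $w^\flat$ with the terms $q\mid b$ omitted. Then $w^\flat,w_q\ll Y^2\cW$. Moreover
\[
\sum_m|(w^\flat-w_q)(qm)|\la Y^2T/q^2.
\]
Indeed, the omitted terms of $w$ have $q\mid b$ and $q\mid f(a)$, and those of $w^\sharp$ total $O(Y^2W/q)$ for each $m$. By Lemma~\ref{lm:katai} it suffices to prove, for close $q_1,q_2\in\cQ_2$, that
\begin{equation}\label{eq:corrI}
q_1\sum_mw_{q_1}(q_1m)\overline{w_{q_2}(q_2m)}\la AWN^2Y^{-1/2}.
\end{equation}
On expanding, only pairs $(a_1,a_2)\in\cA$ with $|h|\le16q_1N^2$ occur. Each contributes $\la q_1Y^4N^2$ trivially, so those with $h=0$ are negligible by Lemma~\ref{lm:strip}(2). Fix a pair with $h\ne0$. For each $b_1,b_2$ with $q_i\nmid b_i$, the sum over $m$ is
\[
\sum_mU(m)\phi_1(m)\phi_2(m),\qquad
\phi_i(m)=\frac1{b_id}\sum_{v\mid b_id,\ v>Y}\mathfrak c_v(q_im-r_i),
\]
where $r_i=r_{a_i,b_i}$ and $U(m)=\prod_iV((q_im-f(a_i))/b_i)$. We apply Poisson summation.

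\underline{Step 3: the zero frequency.} We have $\int U\ll N^2/q_1$. The mean of $\phi_1\phi_2$ is
\[
\frac1{b_1b_2d^2}\sum_{v\mid(b_1d,b_2d),\ v>Y}\mathfrak c_v(q_2r_1-q_1r_2).
\]
Here $d(q_2r_1-q_1r_2)\equiv-dh\pmod v$, so the Ramanujan sum has modulus at most $(v,dh)$. By~\eqref{eq:div}, the sum of the moduli of these means over $b_1,b_2$ is
\[
\la\sum_{v>Y}\frac{(v,dh)}{v^2}\ll Y^{-1/2}\sum_{t\mid dh}t^{-1/2}\la Y^{-1/2}.
\]
This is admissible in~\eqref{eq:corrI}.

\underline{Step 4: the other frequencies.} Write $\phi_i$ as the indicator of a congruence minus the terms with $v\le Y$. A product involving such a term has period $O(Y^2B)$, while $U^{(j)}\ll_j(q_1Y/N^2)^j$. Its non-zero frequencies are therefore negligible.

The product of the two indicators gives the sum of $V(c_1)V(c_2)$ over
\[
x_1c_1-x_2c_2=h,\qquad c_1\equiv c_2\equiv c_0\pmod d,
\]
where $x_1=q_2b_1$ and $x_2=q_1b_2$. Fix $t=(x_1,x_2)$, which divides $h$. Put $x_i=ty_i$ and $h=th'$, and fix $y_1,y_2$ modulo $d$. There are solutions exactly when $(y_1-y_2)c_0\equiv h'\pmod d$. Then $c_1$ runs over the class $\rho$ modulo $dy_2$ given by
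\[
\rho\equiv c_0\pmod d,\qquad y_1\rho\equiv h'+y_2c_0\pmod{dy_2},
\]
and the sum equals
\[
\frac td\sum_{l\in\Z}\e\Bigl(\frac{l\rho}{dy_2}\Bigr)\int V(x_2z)V\Bigl(x_1z-\frac h{x_2}\Bigr)\e\Bigl(-\frac{ltz}d\Bigr)dz .
\]
Frequencies $|l|>Q_4^2N^\varepsilon$ are negligible. Write $d=d_1d_2$, where $d_2$ is the largest divisor of $d$ coprime to $y_1$. Then
\[
\frac\rho{dy_2}\equiv\frac{h'\,\overline{d_1y_1}}{d_2y_2}+\frac{c_0\overline{d_2y_2}}{d_1}+\frac{c_0\overline{d_1y_1}}{d_2}\pmod1,
\]
and the last two terms are fixed. For fixed $l\ne0$ and $z\la1$, partial summation in $y_1,y_2$ removes the factors $V$ at a cost $O(Y^2)$. Then~\eqref{eq:dfi}, with $m=d_1y_1$ and $n=d_2y_2$, bounds the sum over $y_1,y_2$ by $Q_4^{O(1)}t^{-1}N^{1+47/48+O(\varepsilon)}$. Summing over $l$, $t$ and the classes modulo $d$, we get $O(N^{2-1/50})$ for each pair $(a_1,a_2)$. This proves~\eqref{eq:corrI}.
\end{proof}

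\subsection{General weights when $b$ has a separate factor}

\begin{proposition}\label{pr:II}
Let $R_1/2\le R\le R_2$ and $\cB=[B/2R,2B/R)\cap\Z$. For $|\alpha|,|\xi|,|\beta|\le1$,
\[
\Sigma(\beta):=\sum_{a\sim A}\sum_{b\in\cB}\sum_{r\sim R}\sum_{c\sim C}\alpha(a,b)\xi(r)\beta(c)G(f(a)+brc)\la TQ_1^{-1/4}.
\]
\end{proposition}

\begin{proof}
\underline{Step 1: the dual weight.} For $c\sim C$ let $\beta^*(c)$ be the complex conjugate of
\[
\frac1{KAB}\sum_{a,b,r}\alpha(a,b)\xi(r)G(f(a)+brc).
\]
Then $|\beta^*|\le1$, and Cauchy--Schwarz gives $|\Sigma(\beta)|^2\ll T\,\Sigma(\beta^*)$. Put $\gamma(z)=\sum_{rc=z}\xi(r)\beta^*(c)$. This function is supported in $[1,4RC]$, and $|\gamma(z)|\le\min(\tau(z),2R)$. Proposition~\ref{pr:I}, with $br$ in place of $b$, shows that for every progression $\cP$
\begin{equation}\label{eq:gamma}
\Bigl|\sum_{z\in\cP}\gamma(z)\Bigr|\le R_2^{O(1)}NQ_3^{-1/400}.
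\end{equation}
Apply Lemma~\ref{lm:katai} with $\cQ=\cQ_1$ and $w_q(n)=w(n)=\sum_{f(a)+bz=n}\alpha(a,b)\gamma(z)$. It gives the required bound $\Sigma(\beta^*)\la TQ_1^{-1/2}$ once we show, for close $q_1,q_2\in\cQ_1$, that
\begin{equation}\label{eq:corrII}
\mathfrak S:=\sum_mw(q_1m)\overline{w(q_2m)}\la AWN^2Q_2/R .
\end{equation}

\underline{Step 2: removing $\alpha$.} For given $(a_1,a_2)\in\cA$ and $b_1,b_2\in\cB$, we must sum $\gamma(z_1)\overline{\gamma(z_2)}$ over the solutions of
\[
q_2b_1z_1-q_1b_2z_2=h .
\]
These form at most $\gcd(q_2b_1,q_1b_2)$ orbits under translation by the vector $(q_1b_2,q_2b_1)$. The sum of this greatest common divisor over $b_1,b_2$ is $\la(Q_2N/R)^2$. Cauchy--Schwarz over $a_1,a_2,b_1,b_2$ and the orbits gives
\begin{equation}\label{eq:Ij}
|\mathfrak S|^2\la AW\Bigl(\frac{Q_2N}R\Bigr)^2\sum_{|j|\la R^2}|I_j|,
\qquad I_j=\int_0^1\Xi_j(\theta)\sum_{\cA}\e(-\theta h)\,d\theta,
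\end{equation}
where, with $z_1'=z_1+jq_1b_2$ and $z_2'=z_2+jq_2b_1$,
\[
\Xi_j(\theta)=\sum_{b_1,b_2\in\cB}\ \sum_{z_1,z_2}\gamma(z_1)\overline{\gamma(z_1')}\,\overline{\gamma(z_2)}\gamma(z_2')\,\e\bigl(\theta(q_2b_1z_1-q_1b_2z_2)\bigr).
\]
For $j=0$, putting $n_i=b_iz_i\le8N^2$, we have
\[
I_0\le\sum_{\cA}\ \sum_{q_2n_1-q_1n_2=h}\tau(n_1)^3\tau(n_2)^3\la AWN^2 .
\]

\underline{Step 3: two bounds for $\Xi_j$.} We claim that for $j\ne0$
\begin{equation}\label{eq:Xi}
\|\Xi_j\|_1\le R_2^{O(1)}N^2,\qquad \|\Xi_j\|_\infty\le R_2^{O(1)}N^4Q_3^{-1/2000}.
\end{equation}
For the first bound we may integrate $|\Xi_j(j\theta)|$ instead. In the variables $z_i,z_i'$ the phase is then $\e(\theta(z_1z_2'-z_2z_1'))$, and the conditions are $z_1'-z_1\in jq_1\cB$ and $z_2'-z_2\in jq_2\cB$. The indicator of a progression has a Fourier transform of $L^1$-norm $O(\log N)$, so these conditions can be separated. What remains is a product of two sums $\sum_{z,z'}x_zy_{z'}\e(\pm\theta zz')$ with $|x_z|=|y_z|=|\gamma(z)|$. Each has $L^2$-norm $\la RN$.

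For the second bound put $P=Q_3^{1/1000}$, and choose coprime $u,v$ with $v\le N^2/P$ and $|q_2\theta-u/v|\le P/(vN^2)$. If $v>P$, fix $b_2,z_2$ and apply~\eqref{eq:vin} to the sum over $b_1,z_1$. This gives $R_2^{O(1)}N^4P^{-1/2}$. If $v\le P$, fix $b_1,z_1,z_2$ and consider
\[
\sum_{b_2\in\cB}\overline{\gamma(z_1+jq_1b_2)}\,\e(-\theta q_1b_2z_2).
\]
On each class of $b_2$ modulo $vq_2$ the exponential has total variation $O(P)$. Partial summation and~\eqref{eq:gamma} give $R_2^{O(1)}N^4P^2Q_3^{-1/400}$ in total. This proves~\eqref{eq:Xi}.

\underline{Step 4: conclusion.} By~\eqref{eq:Xi} and Lemma~\ref{lm:strip}(3),
\[
\sum_{j\ne0}|I_j|\le R_2^{O(1)}AWN^2\bigl(\delta+\delta^{-O(1)}Q_3^{-1/2000}\bigr).
\]
Take $\delta=R_2^{-K}$. Since $Q_3=R_2^\lambda$, this is at most $AWN^2$. Now~\eqref{eq:corrII} follows from~\eqref{eq:Ij}.
\end{proof}

\subsection{Exchanging factors and deriving Theorem~\ref{thm:main}}
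Let $\Omega(n;z)$ count the odd prime factors of $n$ in $(z,y]$ with multiplicity, and put $\Omega(n)=\Omega(n;1)$. Let $c^+$ be the largest divisor of $c$ composed of primes greater than $y$. Put $z_j=y^{\exp(-j)}$, so that $z_{j_0}=R_1$. Call $c\sim C$ \emph{typical} if
\[
c/c^+\le R_2\qquad\text{and}\qquad \Omega(c;z_j)\ge3j/4\quad\text{for all }j\ge j_0\text{ with }z_j\ge2 .
\]
As $\sum_{c\sim C}\log(c/c^+)\ll C\log y$, the first condition fails $O(C/\lambda)$ times. By~\eqref{eq:mean}, the second fails for a given $j$ at most
\[
\sum_{c\le2C}(3/4)^{\Omega(c;z_j)-3j/4}\ll C\exp\bigl(j(\tfrac34\log\tfrac43-\tfrac14)\bigr)\le C\exp(-j/30)
\]
times. So we may assume that $\beta$ is supported on typical integers.

For $a\sim A$ and $b\sim B$ put $H(a,b)=C^{-1}\sum_c\beta(c)G(f(a)+bc)$, so that $|H|\le2$. By Cauchy--Schwarz it suffices to prove that
\begin{equation}\label{eq:goal}
\mathfrak H:=C\sum_{a,b}|H(a,b)|^2=\sum_{a,b,c}\overline{H(a,b)}\beta(c)G(f(a)+bc)\ll T\lambda^{-2}.
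\end{equation}
Group the terms by $a$, $n=bc$ and $m=c^+$, and apply Cauchy--Schwarz with the weight $2^{\Omega(n)}$. This gives $\mathfrak H^2\le\mathfrak H_1\mathfrak H_2$, where
\[
\mathfrak H_1=\sum_a\sum_m\sum_{\substack{n\le4N^2\\ m\mid n}}2^{\Omega(n)},\qquad
\mathfrak H_2=\sum_a\sum_{\substack{bc=b'c'\\c^+=(c')^+}}2^{-\Omega(bc)}\overline{H(a,b)}H(a,b')\beta(c)\overline{\beta(c')}.
\]
Here $m$ lies in $[C/R_2,2C]$ and has no prime factor up to $y$, so the sieve gives $\sum1/m\ll\lambda$. By~\eqref{eq:mean},
\begin{equation}\label{eq:H1}
\mathfrak H_1\ll T\lambda\log y .
\end{equation}
The terms of $\mathfrak H_2$ are parametrised by
\[
b=b_0r,\qquad b'=b_0s,\qquad c=c_0s,\qquad c'=c_0r,
\]
where $r,s$ are coprime and free of primes greater than $y$, with $s/2<r<2s$ and $s\le R_2$.

Suppose first that $s>R_1$. Fix $c_0$ and $s$, which can be done in $\la C$ ways. Separate the variables in the condition $b_0r\sim B$ at a cost $O(\log N)$, by~\cite[Lemma~13.11]{IK04}, and insert the definition of $H(a,b_0r)$. Every other factor depends only on $(a,b_0)$ or only on $r$. So Proposition~\ref{pr:II} applies to the conjugate sum, with $R=s/2$ and $R=s$. These terms contribute $\la TQ_1^{-1/4}$ in all.

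The terms with $s\le R_1$ are estimated trivially. Let $j\ge j_0$ be the largest index with $z_j\ge\max(s,2)$. As $c$ is typical, $\Omega(c_0;z_j)\ge3j/4$. By~\eqref{eq:mean}, the sum of $2^{-\Omega(c_0)}$ over such $c_0$ is at most
\[
\sum_{c_0\le2C/s}2^{-\Omega(c_0)}(3/2)^{\Omega(c_0;z_j)-3j/4}\ll\frac{C\exp(-j/20)}{s\sqrt{\log y}},
\]
because $\frac14-\frac34\log\frac32<-\frac1{20}$. The sum of $2^{-\Omega(b_0)}$ is $\ll B/(r\sqrt{\log y})$. Finally, for each $j$, \eqref{eq:mean} gives
\[
\sum_{r,s}\frac{2^{-\Omega(rs)}}{rs}\ll\sum_S\frac1{\log2S}\ll1 ,
\]
where $S$ runs over the powers of $2$ such that some $s\sim S$ belongs to the index $j$. Summing over $j\ge j_0$, we obtain
\[
\mathfrak H_2\ll \frac{T\exp(-j_0/20)}{\log y}+E^{O(1)}TQ_1^{-1/4}\ll\frac{T\lambda^{-5}}{\log y}.
\]
Together with~\eqref{eq:H1} this proves~\eqref{eq:goal}, and hence Theorem~\ref{thm:main}. \qed

\section{Proof of Theorems~\ref{thm:quad} and~\ref{thm:ell}}

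The main step holds for an arbitrary bounded function in place of $\chi$.

\begin{proposition}\label{pr:disc}
There is an absolute $\kappa_0>0$ with the following property. Let $|\alpha|,|\beta|,|g|\le1$, and suppose that $|\sum_{n\in\cP}g(n)|\le\Delta N^2$ for all progressions $\cP\subset[-5N^2,5N^2]$. Then, as the integer $N$ tends to infinity,
\[
S(\alpha):=\sum_{|a|,|b|,|c|\le N}\alpha(a,b)\beta(c)g(a^2-4bc)\ll N^{3+o(1)}(\Delta+1/N)^{\kappa_0}.
\]
\end{proposition}

Extend $\alpha,\beta$ by zero, and put $\upsilon(\alpha)=N^{-2}\|\widehat\alpha\|_\infty$, with the Fourier transform taken on $\Z^2$. We first show that, for an absolute $\kappa_1>0$,
\begin{equation}\label{eq:control}
S(\alpha)\ll N^{3+o(1)}(\upsilon(\alpha)+1/N)^{\kappa_1}.
\end{equation}

\subsection{Amplification via Hecke correspondences}
Identify $\bx=(a,b,c)$ with the form $bX^2+aXY+cY^2$. Put $\Phi(\bx)=\alpha(a,b)\beta(c)$ for integral $\bx$, and $\Phi(\bx)=0$ otherwise. The formula
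\[
\bx|\gamma=(\bx\circ\gamma)/\det\gamma
\]
defines a right action of $\mathrm{GL}_2(\mathbb Q)$ that preserves the discriminant and is trivial on scalars. Suppose that $\gamma$ is integral with squarefree determinant $D$. For integral $\bx$, the form $\bx|\gamma$ is integral exactly when, for each $\ell\mid D$, $\bx$ vanishes on the line $\gamma\F_\ell^2$. These $\bx$ form a lattice $L_\gamma\supset D\Z^3$ of index $D$.

Put $M=N^{1/10}$. For a prime $\ell\sim M$, a non-zero vector with entries below $\sqrt\ell/4$ in modulus lies in just one of the $\ell+1$ sublattices of $\Z^2$ of index $\ell$. So at least half of these lattices contain no such vector, and these have a basis with entries $O(\sqrt M)$. Choose one such basis matrix, of determinant $\ell$, for each of them. Let $\Gamma$ be the set of matrices chosen for all $\ell\sim M$.

The function $\rho(\bx)=\#\{\gamma\in\Gamma:\bx\in L_\gamma\}$ has mean $\rho_0=\sum_\gamma1/\det\gamma=M^{1+o(1)}$. The congruence conditions $\bx\in L_\gamma$ are pairwise independent, so
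\[
\sum_{\bx\in[-N,N]^3}(\rho(\bx)-\rho_0)^2\ll N^3\rho_0+N^2M^6\ll N^3\rho_0.
\]
We may thus insert $\rho(\bx)/\rho_0$ into $S(\alpha)$ with an error $O(N^3\rho_0^{-1/2})$. Substitute $\by=\bx|\gamma$, which has entries $O(N)$, and apply Cauchy--Schwarz in $\by$:
\[
|S(\alpha)|^2\ll\frac{N^6}{\rho_0}+\frac{N^3}{\rho_0^2}\sum_{\gamma_1,\gamma_2\in\Gamma}\ \sum_{\by\in\Z^3}\Phi(\by|\gamma_1^{-1})\overline{\Phi(\by|\gamma_2^{-1})}.
\]
Let $\gamma^*$ be the adjugate of $\gamma$, so that $\by|\gamma^{-1}=\by|\gamma^*$. The lattice $\gamma^*\Z^2$ has $O(1)$ vectors of size $O(\sqrt M)$, so it arises from $O(1)$ elements of $\Gamma$. A form $\by\not\equiv0\pmod\ell$ vanishes on at most two lines, and $O(N^3/\ell^3)$ of our forms are $0$ modulo $\ell$. Hence the terms with $\det\gamma_1=\det\gamma_2$ contribute $N^{6+o(1)}/M$.

Now let $\gamma_1,\gamma_2$ have determinants $\ell_1\ne\ell_2$, and put
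\[
\sigma=\gamma_1\gamma_2^*=\begin{pmatrix}u_1&v_1\\u_2&v_2\end{pmatrix},\qquad D=\det\sigma=\ell_1\ell_2 .
\]
The entries are $O(M)$. The matrix $\sigma$ and the prime $\ell_1$ determine $\gamma_1\Z^2=\sigma\Z^2+\ell_1\Z^2$, so each $\sigma$ occurs at most twice. If $\bx$ and $\bx|\sigma$ are integral then so is $\bx|\gamma_1$, since its denominator divides both $\ell_1$ and $\ell_2$. The sum over $\by$ therefore equals
\[
\Theta(\sigma)=\sum_{\bx\in L_\sigma}\Phi(\bx)\overline{\Phi(\bx|\sigma)}\ll N^3M^{-2}.
\]
If $(u_2,D)>1$, there are $O(1)$ choices of $u_2$ for each $D$, and then $M^{1+o(1)}$ choices of $\sigma$ by the divisor bound. Discarding these matrices, we arrive at
\begin{equation}\label{eq:hecke}
|S(\alpha)|^2\le N^{6+o(1)}\Bigl(\frac1M+\frac1{M^4}\sum_{\sigma:\ (u_2,D)=1}\frac{|\Theta(\sigma)|}{N^3M^{-2}}\Bigr).
\end{equation}

\subsection{Two shifts}
Consider the forms $\mathbf p=(u_2X-u_1Y)^2$ and $\mathbf q=X(v_2X-v_1Y)$. Direct calculation gives
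\[
\mathbf p|\sigma=DY^2,\qquad \mathbf q|\sigma=X(u_1X+v_1Y),
\]
so both lie in $L_\sigma$. Write $\bx|\sigma=(a',b',c')$. Adding $\mathbf p$ to $\bx$ does not change $\alpha(a',b')$, and adding $\mathbf q$ does not change $\beta(c)\overline{\beta(c')}$.

Shift $\bx$ by $i\mathbf p+j\mathbf q$ and average over $|i|\le N/M^2$ and $|j|\le N/M$. For fixed $\bx$, Cauchy--Schwarz in $i$ and then in $j$ removes these two factors. Since $(u_2,D)=1$, the pair $(a,b)$ determines $c$ modulo $D$ on $L_\sigma$, so it occurs for $O(N/D)$ of the relevant $\bx$. H\"older's inequality now gives
\[
\Bigl(\frac{|\Theta(\sigma)|}{N^3M^{-2}}\Bigr)^4\ll N^{-2}\,\mathbb E_{i,i',j,j'}\,\mathcal R\bigl((i-i')(-2u_1u_2,u_2^2),\ (j-j')(-v_1,v_2)\bigr),
\]
where $\mathbb E$ denotes the average and
\[
\mathcal R(\bh_1,\bh_2)=\sum_{\bz\in\Z^2}\alpha(\bz)\overline{\alpha(\bz+\bh_1)}\,\overline{\alpha(\bz+\bh_2)}\alpha(\bz+\bh_1+\bh_2).
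\]
The right side is non-negative for all integers $u_i,v_i$, so we may average over all $|u_i|,|v_i|\le KM$. The two arguments of $\mathcal R$ are then independent, with laws $\mu_1,\mu_2$, say, and $\widehat\mu_1,\widehat\mu_2\ge0$. Apply Lemma~\ref{lm:weyl} to the monomials $iu_1u_2$, $iu_2^2$ for $\mu_1$, and $jv_1$, $jv_2$ for $\mu_2$. It shows that for $N^{-1/K}\le\delta<1/2$ the set $\{\widehat\mu_s\ge\delta\}$ has measure at most $\delta^{-O(1)}N^{-2}$. By Parseval's identity, every finitely supported $r$ with $r\ge0$ and $\widehat r\ge0$ satisfies
\[
\sum_{\bh}\mu_s(\bh)r(\bh)\le\delta\, r(\mathbf 0)+\delta^{-O(1)}N^{-2}\sum_{\bh}r(\bh)\qquad(s=1,2).
\]
We use this first for $r_1(\bh_1)=\sum_{\bh_2}\mu_2(\bh_2)\mathcal R(\bh_1,\bh_2)$ and then for $r_2(\bh_2)=\sum_{\bh_1}\mathcal R(\bh_1,\bh_2)$. Both are admissible, because $\mathcal R$ is positive definite in each variable. We have $r_1(\mathbf 0)\ll N^2$, $r_2(\mathbf 0)\ll N^4$ and $\sum r_2=\|\widehat\alpha\|_4^4\ll\upsilon(\alpha)^2N^6$. Hence
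\[
N^{-2}\sum_{\bh_1,\bh_2}\mu_1(\bh_1)\mu_2(\bh_2)\mathcal R(\bh_1,\bh_2)\ll\delta_1+\delta_1^{-O(1)}\bigl(\delta_2+\delta_2^{-O(1)}\upsilon(\alpha)^2\bigr).
\]
Take for $\delta_2$ a small power of $\upsilon(\alpha)+1/N$, and for $\delta_1$ a small power of $\delta_2$. With~\eqref{eq:hecke} this proves~\eqref{eq:control}.

\subsection{Proof of Proposition~\ref{pr:disc}}
For $|a|,|b|\le N$ let $\alpha^*(a,b)$ be the complex conjugate of $(2N+1)^{-1}\sum_c\beta(c)g(a^2-4bc)$. Then $|\alpha^*|\le1$ and $|S(\alpha)|^2\ll N^3S(\alpha^*)$. By~\eqref{eq:control} it remains to bound $\upsilon(\alpha^*)$. We have
\[
\upsilon(\alpha^*)\ll N^{-3}\sup_{\xi_1,\xi_2}\int_0^1|S_1(\theta)S_2(\theta)S_3(\theta)|\,d\theta,
\]
where
\[
S_1=\sum_{|n|\le5N^2}g(n)\e(-\theta n),\quad S_2=\sum_{|a|\le N}\e(\theta a^2+\xi_1a),\quad S_3=\sum_{|b|,|c|\le N}\beta(c)\e(\xi_2b-4\theta bc).
\]
Here $\|S_1\|_2,\|S_3\|_2\le N^{1+o(1)}$. By Lemma~\ref{lm:weyl}, $S_2\ll\delta N$ unless $\|d\theta\|\le\delta^{-K}N^{-2}$ for some $d\le\delta^{-K}$. Such $\theta$ form a set of measure $\delta^{-O(1)}N^{-2}$, on which partial summation gives $|S_1|\le\delta^{-O(1)}\Delta N^2$. Thus
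\[
\upsilon(\alpha^*)\le\delta N^{o(1)}+\delta^{-O(1)}\Delta,
\]
and we take for $\delta$ a small power of $\Delta+1/N$. \qed

\subsection{Deriving the two theorems}
Let $f=f_2X^2+f_1X+f_0$. We may assume that $p\nmid f_2$. With $n_0=4f_0f_2-f_1^2$ we have
\[
4f_2(f(a)+bc)=(2f_2a+f_1)^2-4(-f_2b)c+n_0 .
\]
So $\chi(4f_2)\cC$ is a sum as in Proposition~\ref{pr:disc}, with $g(n)=\chi(n+n_0)$ and $N$ enlarged by a constant factor. A progression of difference $d>N^{1/2}$ has $O(N^{3/2})$ terms. If $d\le N^{1/2}$, we remove the common factor of $d$ and the terms, and detect the residue class by characters. Then~\eqref{eq:qrh} allows $\Delta\ll N^{-1/4}p^\varepsilon$, and Theorem~\ref{thm:quad} follows. For $N>p^{1/8+\varepsilon}$ the Burgess bound~\cite[Theorem~12.6]{IK04} allows $\Delta\ll p^{-\delta}$ instead, which proves Remark~\ref{rem:burgess}.

For Theorem~\ref{thm:ell} let $\chi$ be the Legendre symbol. Apart from at most $N^3$ matrices of discriminant zero, the indicator that $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is elliptic equals $\frac12\bigl(1-\chi((a-d)^2+4bc)\bigr)$. Fix $d$ and apply Proposition~\ref{pr:disc} in the variables $a-d$, $-b$, $c$. \qed

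\section{Proof of Theorem~\ref{thm:all}}

\subsection{Counting solutions to congruences}
The next lemma is a variant of a result of Banks and Shparlinski~\cite{BS20}.

\begin{lemma}\label{lm:energy}
Let $\cS\subset\F_p^*$ have $S\le p^{1/3}$ elements. For $H<p$, let $J(H)$ count the solutions of $s_1h_1\equiv s_2h_2\pmod p$ with $s_i\in\cS$ and $1\le|h_i|\le H$. Then $J(H)\ll S^2H^2/p+SHp^{o(1)}$.
\end{lemma}

\begin{proof}
For fixed $s_1,s_2$ the congruence defines a lattice of determinant $p$. Let $\mu(s_1,s_2)$ be the least sup-norm of its non-zero vectors, and put $\mathcal G=\sum_{s_1,s_2}1/\mu(s_1,s_2)$. Counting lattice points gives
\[
J(H)\ll S^2H^2/p+H\mathcal G .
\]
Pairs with $\mu>S$ contribute at most $S$ to $\mathcal G$. So either $\mathcal G\le2S$, or $\mathcal G\ll Z^{-1}J(Z)\log p$ for some $Z\le S$. In the second case, express $J$ by multiplicative characters. Cauchy--Schwarz and the divisor bound give
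\[
J(Z)^2\le SJ(Z^2)p^{o(1)}\le SZ^2(S^4/p+\mathcal G)p^{o(1)}.
\]
As $S^4/p\le S\le\mathcal G$, we get $\mathcal G\le Sp^{o(1)}$ in both cases.
\end{proof}

Put $N=p^\eta$ and discard the $O(1)$ values of $a$ with $p\mid f(a)$. Let $\nu(x)$ count the pairs $(a,b)$ with $f(a)\overline b\equiv x\pmod p$. Each residue is a value of $f$ at most $k$ times.

Suppose first that $\eta>1/4$. Cut the range of $a$ into pieces of length about $p^{1/4}$. On each piece Lemma~\ref{lm:energy} gives $\|\nu\|_2^2\le\|\nu\|_1^2\,p^{-1/2-\epsilon}$, with $\epsilon=\epsilon(\eta)>0$. Weil's bound gives, for fixed $r$ with $C^r\ge p$,
\[
\sum_{x\in\F_p}\Bigl|\sum_{c\sim C}\beta(c)\chi(x+c)\Bigr|^{2r}\ll C^{2r}p^{1/2}
\]
(see~\cite[Lemma~3.1]{FSX25}). The theorem then follows by H\"older's inequality.

From now on let $\eta\le1/4$, so that $\|\nu\|_2^2\le N^{2+o(1)}$. Put $L=1+N^5/p$.

\begin{lemma}\label{lm:spacing}
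If $\F_p$ is partitioned into intervals $I$ of length $O(C)$, then $\sum_I\nu(I)^2\le LN^{2+o(1)}$.
\end{lemma}

\begin{proof}
Put $C'=\lfloor p/(100B^4)\rfloor$. Each $I$ is a union of at most $Lp^{o(1)}$ intervals with at most $C'+1$ elements. In view of the bound for $\|\nu\|_2$, it suffices to show that for fixed $s_1,s_2\in\F_p^*$ the congruence
\[
s_1b_2-s_2b_1\equiv cb_1b_2\pmod p,\qquad b_1,b_2\sim B,\quad 0<|c|\le C',
\]
has $p^{o(1)}$ solutions. The determinant of any three of the vectors $(b_1,b_2,cb_1b_2)$ is divisible by $p$ and at most $96B^4C'<p$ in modulus, so it vanishes. Hence all solutions satisfy one equation
\[
l_1b_1+l_2b_2+l_3cb_1b_2=0
\]
with integers $|l_i|\le p^{O(1)}$, not all zero. If $l_1l_2\ne0$, put $t=(b_1,b_2)$. Then $b_1/t$ divides $l_2$ and $b_2/t$ divides $l_1$, and the congruence determines the non-zero integer $ct$ from these two divisors. If $l_1=0$, the equation determines $cb_1$, and the congruence determines $b_2$ from $c,b_1$. The case $l_2=0$ is symmetric. The divisor bound completes the proof.
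\end{proof}

\subsection{Amplification via bilinear shifts}
Fix a large integer $r$, and put $V=p^{1/r}$ and $U=C/V^2$. Define
\[
\varrho(z)=\sum_{c\sim C}\sum_{u\sim U}\nu(uz-c),\qquad
\vartheta(z_1,z_2)=\sum_{c\sim C}\sum_{u\sim U}\nu(uz_1-c)\nu(uz_2-c).
\]
We bound $\|\varrho\|_2$ by the Fourier argument of Shao~\cite{Sh15}. Take a Fej\'er kernel $\phi\ge0$ on $\F_p$ with $\phi\gg1$ on $[0,2C]$, with $\phi(x)\ll(1+|x|/C)^{-2}$ for $|x|<p/2$, and with $\widehat\phi$ supported on $|m|\le p/(10C)$. Put $\psi=\nu*\phi$. Then $\varrho(z)\ll\sum_u\psi(uz)$, and $\|\psi\|_2^2\le LN^{3+o(1)}$ by Lemma~\ref{lm:spacing}. On the support of $\widehat\psi$, the congruence $m_1u_1\equiv m_2u_2$ is an equality. The divisor bound therefore gives
\[
\|\varrho\|_2^2\ll\frac1p\sum_{m_1u_1=m_2u_2}|\widehat\psi(m_1)\widehat\psi(m_2)|
\ll\frac{(ABCU)^2}p+Up^{o(1)}\|\psi\|_2^2\le LUN^{3+o(1)}.
\]
Moreover,
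\[
\|\vartheta\|_2^2=\sum_{c,c',u,u'}\Bigl(\sum_z\nu(uz-c)\nu(u'z-c')\Bigr)^2\le\|\nu\|_2^2\|\varrho\|_2^2\le LUN^{5+o(1)}.
\]

We now follow~\cite{FSX26}. If $\beta\equiv1$, shift $c$ by $uv$ with $u\sim U$ and $v\sim V$. For general $\beta$, first apply Cauchy--Schwarz in $c$ and then shift. This gives, respectively,
\begin{align*}
\frac{|\cC|}{ABC}&\ll\frac1V+\frac1{V\|\varrho\|_1}\sum_z\varrho(z)\Bigl|\sum_{v\sim V}\chi(z+v)\Bigr|,\\
\Bigl(\frac{|\cC|}{ABC}\Bigr)^2&\ll\frac1V+\frac1{V\|\vartheta\|_1}\sum_{z_1,z_2}\vartheta(z_1,z_2)\Bigl|\sum_{v\sim V}\chi(z_1+v)\overline\chi(z_2+v)\Bigr|.
\end{align*}
By~\cite[Lemmas~3.1 and~3.2]{FSX25}, the complete $2r$-th moments of the inner sums are $O(V^{2r}p^{1/2})$ and $O(V^{2r}p)$. Also $\|\varrho\|_1=UN^{3+o(1)}$ and $\|\vartheta\|_1=UN^{5+o(1)}$. So H\"older's inequality bounds the last terms by
\[
\bigl(p^{1/2+2/r+o(1)}LN^{-4}\bigr)^{1/2r}\qquad\text{and}\qquad\bigl(p^{1+2/r+o(1)}LN^{-6}\bigr)^{1/2r}.
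\]
Since $pLN^{-6}=pN^{-6}+N^{-1}$, the second bound saves a power of $p$ for $1/6<\eta\le1/4$ and large $r$. For $1/8<\eta\le1/6$ we have $L\ll1$, and the first bound does so. \qed

\section{Comments}\label{sec:comments}

One would like a power saving for every degree whenever $A=B=C=N>p^\varepsilon$. We have proved this for $k=2$. For $k=3$ we have the whole range, but Theorem~\ref{thm:main} saves only $(\log p)^{1/216}$ there. For $k\ge4$ we have only Theorem~\ref{thm:all}.

The following heuristic suggests that further progress needs more than the multiplicativity of $\chi$. When $k=3$, a prime of size $N^3$ is a value of $f(a)+bc$ only $O(1)$ times on average. A multiplicative function could be matched to random weights at these primes without spoiling~\eqref{eq:qrh}, and the sum would then have size about $N^3/\log N$. When $k\ge4$, a positive proportion of the values should have a prime factor that divides no other value, and the same construction should leave no cancellation at all.

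\end{document}
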